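\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\newcommand{\R}{\mathbb R}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{All limit cycles of two oscillators with exponential nonlinearities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Hester and Le Corbeiller oscillators are planar systems containing terms of the form $e^{y/\epsilon}$. Jelbart, Kristiansen, Szmolyan and Wechselberger proved that, under restrictions on the parameters, each has a unique limit cycle in a given large ball once $\epsilon$ is small. In this paper we count the periodic orbits of both systems in the whole plane, for every $\epsilon>0$ and without these restrictions. The Le Corbeiller system has at most one. The Hester system has at most two, and we determine its bifurcation diagram, which includes a fold of cycles. We also find the singular limit of the Hester cycle in the boundary-node case. The counts follow from a two-cycle theorem for a class of Li\'enard equations, which we prove by localizing a comparison method recently introduced for quintic Li\'enard systems.

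\bigskip
\noindent\textbf{keywords.} limit cycles, Li\'enard equations, exponential nonlinearities, relaxation oscillations, singular perturbations.
\end{abstract}

\section{Introduction}

Models of transistor circuits and of other two-stroke oscillators often contain exponentials with a large factor $\epsilon^{-1}$ in the exponent \cite{Hester,JW,LeC}. After a change of time such a model tends to a piecewise smooth system as $\epsilon\to0$. Jelbart, Kristiansen, Szmolyan and Wechselberger \cite{JKSW} resolved this limit for two examples by the blow-up method. Related work describes the onset of relaxation oscillations near boundary equilibria \cite{JKW1,JKW2,KS}.

These results are perturbative. They give no value for the admissible $\epsilon$, they concern bounded sets, and they exclude parameters at which the singular cycle degenerates. A circuit, however, operates at a fixed $\epsilon$, and one would like to know how many oscillations it has there. We answer this question for both examples of \cite{JKSW}. As in the treatment of another relaxation oscillator by Hastings and McLeod \cite{HM}, we work with the Li\'enard form of the equations and use no blow-up.

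\subsection{The two oscillators}
The Hester system \cite{Hester} is
\begin{equation}\label{hester}
\dot x=y,\qquad \dot y=-x-2\gamma y+\mu\bigl(e^{y/\epsilon}-\kappa e^{(1+\alpha)y/\epsilon}\bigr),
\end{equation}
with $\alpha,\gamma,\kappa,\mu,\epsilon>0$. The Le Corbeiller system \cite{JKSW,LeC} is
\begin{equation}\label{corb}
\dot x=y+a,\qquad \dot y=-x+by\bigl(2-e^{y/\epsilon}\bigr),
\end{equation}
with $b,\epsilon>0$ and $a\in\R$. Each has exactly one equilibrium.

The main theorems of \cite{JKSW} are as follows. Fix a large ball, and assume that $\kappa(1+\alpha)<1$ and $\gamma<1$ in \eqref{hester}, or that $a>0$ and $b<1$ in \eqref{corb}. Then for all sufficiently small $\epsilon$ the ball contains a unique limit cycle, which is attracting and converges to a singular cycle as $\epsilon\to0$. If $\kappa(1+\alpha)>1$, the ball contains no limit cycle of \eqref{hester} for small $\epsilon$. The case $\gamma\ge1$ is left open there, and the cases $\kappa(1+\alpha)=1$ and $b\ge1$ are not covered.

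\subsection{Main results}
Periodic orbits are always nonconstant and are counted in all of $\R^2$. The multiplicity of a periodic orbit is its multiplicity as a fixed point of the return map.

\subsubsection{The Hester system}
The trace at the equilibrium vanishes when $\gamma$ equals
\[
\gamma_H=\frac{\mu\,(1-\kappa(1+\alpha))}{2\epsilon}.
\]

\begin{theorem}\label{thmH}
Consider \eqref{hester} with arbitrary $\alpha,\gamma,\kappa,\mu,\epsilon>0$.
\begin{enumerate}
\item[(i)] If $\gamma<\gamma_H$, there is exactly one periodic orbit. It is hyperbolic and attracts every orbit other than the equilibrium.
\item[(ii)] If $\kappa(1+\alpha)^3\ge1$ and $\gamma\ge\gamma_H$, there is no periodic orbit.
\item[(iii)] If $\kappa(1+\alpha)^3<1$, the conclusion of (i) also holds for $\gamma=\gamma_H$. Moreover, there is a number $\gamma_*=\gamma_*(\alpha,\kappa,\mu/\epsilon)>\gamma_H$ such that the system has
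\begin{itemize}
\item exactly two periodic orbits for $\gamma_H<\gamma<\gamma_*$, both hyperbolic, the inner one repelling and the outer one attracting;
\item exactly one periodic orbit, of multiplicity two, for $\gamma=\gamma_*$;
\item no periodic orbit for $\gamma>\gamma_*$.
\end{itemize}
\end{enumerate}
Whenever there is no periodic orbit, the equilibrium attracts every orbit.
\end{theorem}

Thus for $\kappa(1+\alpha)<1$, existence and uniqueness hold on the explicit range $0<\epsilon<\mu(1-\kappa(1+\alpha))/(2\gamma)$, for every $\gamma>0$. This range cannot be enlarged beyond its endpoint. For $\kappa(1+\alpha)\ge1$ there is no cycle for any $\epsilon$.

The convergence statement of \cite{JKSW} also extends to all $\gamma>0$. Put
\[
x_j=\mu\alpha\,(1+\alpha)^{-(1+\alpha)/\alpha}\kappa^{-1/\alpha}.
\]
Let $\Gamma^1$ be the closure of the arc in $y<0$ of the orbit of $\dot x=y$, $\dot y=-x-2\gamma y$ that starts at $(x_j,0)$. It ends at a point $(x_d,0)$, where $x_d<0$ if $\gamma<1$ and $x_d=0$ if $\gamma\ge1$. Let $\Gamma_0=\Gamma^1\cup([x_d,x_j]\times\{0\})$.

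\begin{theorem}\label{thmS}
Fix $\alpha,\gamma,\kappa,\mu>0$ with $\kappa(1+\alpha)<1$. As $\epsilon\to0$, the periodic orbit of \eqref{hester} converges to $\Gamma_0$ in the Hausdorff distance.
\end{theorem}

\subsubsection{The Le Corbeiller system}
Let $A_H\approx-0.375$ be the real solution of $(1-A)e^{-A}=2$.

\begin{theorem}\label{thmC}
For every $b>0$ there is $A_*(b)\in(A_H,\infty]$ such that, for all $a\in\R$ and $\epsilon>0$, system \eqref{corb} has exactly one periodic orbit if
\[
A_H<a/\epsilon<A_*(b),
\]
and none otherwise. This orbit is hyperbolic and attracting. If $b<1$, then $A_*(b)=\infty$ and the periodic orbit attracts every orbit other than the equilibrium. If $b\ge1$, then $A_*(b)\le1$.
\end{theorem}

So for $a>0$ and $b<1$ no smallness of $\epsilon$ is needed, and the condition $b<1$ is necessary as soon as $\epsilon\le a$.

\subsubsection{A class of Li\'enard equations}
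Let $(x_e,y_e)$ be the equilibrium of either system. In the coordinates $z=(y-y_e)/\epsilon$, $v=(x_e-x)/\epsilon$ the system reads
\begin{equation}\label{lienard}
\dot z=v-F(z),\qquad \dot v=-z,\qquad F(z)=\int_0^z f,
\end{equation}
that is, $\ddot z+f(z)\dot z+z=0$. For \eqref{hester} and \eqref{corb}, respectively,
\begin{align}
f(z)&=2\gamma-\frac\mu\epsilon\bigl(e^z-\kappa(1+\alpha)e^{(1+\alpha)z}\bigr),\label{fH}\\
f(z)&=b\bigl((1+z-A)e^{z-A}-2\bigr),\qquad A=a/\epsilon.\label{fC}
\end{align}
Both functions satisfy the following hypothesis.
\begin{enumerate}
\item[(H)] $f\in C^\infty(\R)$, $f''(z)\to0$ as $z\to-\infty$, and there is $z_4\in\R$ such that $f^{(4)}<0$ on $(-\infty,z_4)$ and $f^{(4)}>0$ on $(z_4,\infty)$.
\end{enumerate}

\begin{theorem}\label{thmL}
Under {\rm(H)}, system \eqref{lienard} has at most two periodic orbits, counted with multiplicity. More precisely:
\begin{enumerate}
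\item[(i)] If $f(0)<0$, or $f(0)=0$ and $f''(0)<0$, the origin is repelling and there is at most one periodic orbit. It is hyperbolic and attracting.
\item[(ii)] If $f(0)\ge0$ and $f''(0)\ge0$, the origin is attracting and there is no periodic orbit.
\item[(iii)] If $f(0)>0$ and $f''(0)<0$, the origin is attracting. If there are two periodic orbits, the inner one is repelling and the outer one is attracting.
\end{enumerate}
\end{theorem}

The bound is attained, by Theorem~\ref{thmH}. The condition at $-\infty$ cannot be dropped: there are polynomials $F$ of degree six with four limit cycles \cite{DMD}, and for these $f^{(4)}$ is linear.

Our method comes from the preprint \cite{OAI} on the two-cycle bound for quintic $F$. There the two halves of an orbit are described by a width and a midpoint, and these data are fitted by those of a quadratic model. The fitted parameters are then transported along the orbit. Cao, Chen and Tang \cite{CCT} developed this into general criteria. For \eqref{lienard}, their three basic criteria give uniqueness if, for one constant $c$, either $f/z-cz^2$ or $(f/z-c)/z^2$ increases on both half-lines, and at most two limit cycles if $z^2f''-3zf'+3f$ has a fixed sign. (The first condition with $c=0$ is classical, see \cite{Zhang}.) These criteria cover part of our parameter range but not all of it, see Remark~\ref{remCCT}.

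The new ingredients here are two. First, we show that such shape conditions are needed only where the slope or curvature of the profile exceeds the fitted value or zero, respectively (Lemmas~\ref{slope}(b) and \ref{curv}(a)). Second, we let the comparison model depend on the periodic orbit and select it by a connectedness argument (Section~\ref{secneg}). The arc coordinates, the transport equations, the model inequalities of Proposition~\ref{model}, and Lemmas~\ref{slope}(a) and \ref{curv}(b) belong to the method of \cite{OAI,CCT}, and we claim no novelty for them. We prove everything we use, so our results do not depend on these preprints.

\subsection{Overview}
In Sections~\ref{secH} and \ref{secC} we derive Theorems~\ref{thmH}--\ref{thmC} from Theorem~\ref{thmL}. Section~\ref{secL} reduces Theorem~\ref{thmL} to two lemmas, proved in Section~\ref{secfit}, and one proposition, proved in Section~\ref{secmodel}. Section~\ref{secout} contains a summary and the questions that remain.

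\section{Global analysis of the Hester system}\label{secH}

\subsection{Boundedness}
The following lemma applies to \eqref{fH}, and to \eqref{fC} with $b<1$.

\begin{lemma}\label{bounded}
If $f(z)/z\to\infty$ as $z\to\infty$ and $\liminf_{z\to-\infty}f(z)>-2$, then every forward orbit of \eqref{lienard} is bounded.
\end{lemma}

\begin{proof}
We use the $(z,\dot z)$-plane. Choose $z_1>0$ with $f(z)>z$ for $z\ge z_1$. In $\dot z>0$ we have $d\dot z/dz=-f-z/\dot z<-z$ for $z\ge z_1$. So every orbit in this half-plane reaches the positive $z$-axis or tends to the origin.

Where $\omega=-\dot z>0$, orbits move to the left along solutions of $d\omega/dz=f-z/\omega$. For $z<0$ the ratio $\sigma=\omega/|z|$ satisfies
\[
|z|\frac{d\sigma}{d|z|}=-f-\sigma-\frac1\sigma\le-f-2,
\]
which is below a negative constant for large $|z|$. So every orbit in this half-plane reaches the negative $z$-axis or tends to the origin.

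An orbit that starts on the positive $z$-axis has $\omega\le1$ while $z\ge z_1$. Hence its next crossing lies between the origin and that of the orbit through $(z,\omega)=(z_1,1)$. All crossings after the first turn therefore lie in a bounded set, and so do the arcs between them.
\end{proof}

\subsection{Proof of Theorem~\ref{thmH}}
For \eqref{fH} we have
\[
f(0)=2(\gamma-\gamma_H),\qquad f''(0)=\frac\mu\epsilon\bigl(\kappa(1+\alpha)^3-1\bigr).
\]
By Lemma~\ref{bounded} and the Poincar\'e--Bendixson theorem, every forward orbit tends to the origin or to a periodic orbit. Theorem~\ref{thmL} then gives (i), (ii), the case $\gamma=\gamma_H$ of (iii), and the last assertion.

Let $\kappa(1+\alpha)^3<1$, and let $\gamma_*$ be the supremum of the values of $\gamma$ that admit a periodic orbit. The hyperbolic cycle at $\gamma_H$ persists, so $\gamma_*>\gamma_H$. For large $\gamma$ we have $f>0$, so $\gamma_*<\infty$ by Bendixson's criterion.

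Let $\gamma_H<\gamma_1<\gamma_2$, and let $\Gamma$ be a periodic orbit for $\gamma_2$. An outward normal to $\Gamma$ is $(z,v-F(z))$, with $F$ taken at $\gamma_2$. Its scalar product with the vector field for $\gamma_1$ is $2(\gamma_2-\gamma_1)z^2$, so this field crosses $\Gamma$ outwards. Its forward orbits are bounded and its origin is attracting. Hence it has one periodic orbit outside $\Gamma$ and one inside. By Theorem~\ref{thmL} these are hyperbolic, have the stated stability, and are the only ones. This settles $\gamma_H<\gamma<\gamma_*$.

It also shows that, as $\gamma\uparrow\gamma_*$, the periodic orbits stay in a compact annulus that avoids the origin. For $\gamma=\gamma_*$ this annulus therefore contains a forward orbit, and hence a periodic orbit. That orbit is not hyperbolic, since otherwise it would persist for $\gamma>\gamma_*$. By Theorem~\ref{thmL} it has multiplicity two and is the only one. \qed

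\subsection{Proof of Theorem~\ref{thmS}}
Put $\varphi(s)=\mu(e^s-\kappa e^{(1+\alpha)s})$. This function increases up to its maximum $x_j$, attained at some $s_j>0$, and then decreases to $-\infty$. For $s\le0$ we have $0<\varphi(s)\le\varphi(0)=x_e<x_j$.

Start an orbit at $(\xi,0)$ with $\xi\in J=[x_d-1,x_e/2]$. While $y=\epsilon s>0$,
\[
\frac{\epsilon^2}{2}\frac{d(s^2)}{dx}=\varphi(s)-x-2\gamma\epsilon s.
\]
Choose $s_1>s_j$ with $\varphi(s_1)<x_d-1$. Then $s\le s_1$. For $0\le s\le s_j$ the right side is at least $x_e-x-2\gamma\epsilon s_j$, so $s$ passes $s_j$ before $x$ has advanced by $O(\epsilon^2)$. It stays above $s_j$ while $x<x_j-2\gamma\epsilon s_j$. The right side is always at most $x_j-x$, so $s$ vanishes no later than at $x=x_j+\epsilon s_1$. Thus the orbit stays in $0\le y\le\epsilon s_1$ and returns to $y=0$ at $x=x_j+O(\epsilon)$, uniformly in $\xi$.

On the next arc $\omega=-y>0$ satisfies
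\[
\frac12\frac{d(\omega^2)}{dx}=2\gamma\omega-x+\varphi(-\omega/\epsilon).
\]
This arc lies between the arcs, with the same initial point, of the two linear systems in which $\varphi$ is replaced by $x_e$ and by $0$. The outer one tends to $\Gamma^1$. The inner one keeps $\omega$ away from zero on compact subsets of $(x_e,x_j)$. The functions $\omega^2$ are uniformly Lipschitz, and $\varphi(-\omega/\epsilon)\to0$ wherever $\omega$ stays away from zero. So every limit of $\omega$ describes the orbit of the linear system with $\varphi=0$ through $(x_j,0)$, first on $(x_e,x_j)$ and then, by continuous dependence, on $(x_d,x_j)$. Hence the arc tends to $\Gamma^1$ and its endpoint tends to $(x_d,0)$, uniformly in $\xi$.

For small $\epsilon$ the return map therefore sends $J$ into itself. Its fixed point gives the unique periodic orbit, which tends to $\Gamma_0$. \qed

\section{Global analysis of the Le Corbeiller system}\label{secC}

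We now prove Theorem~\ref{thmC}. If $A\le A_H$, then \eqref{fC} has $f(0)\ge0$ and $f''(0)>0$, so there is no periodic orbit. From now on $A>A_H$. Then $f(0)<0$, so there is at most one periodic orbit, which is hyperbolic and attracting. In particular, the set of $A$ for which it exists is open. For $b<1$, Lemma~\ref{bounded} and the Poincar\'e--Bendixson theorem finish the proof.

Let $b\ge1$. We use $s=y/\epsilon=z-A$, so that $f_0(s)=b((1+s)e^s-2)$ does not depend on $A$. Where $\omega=-\dot s>0$, orbits move to the left along solutions of
\begin{equation}\label{lower}
\frac12\frac{d(\omega^2)}{ds}=f_0(s)\,\omega-s-A.
\end{equation}
For $\xi>-A$ let $\omega_{A,\xi}$ be the solution that issues from $(\xi,0)$. We continue it to the left until it vanishes, at $s=\ell_A(\xi)\in[-\infty,-A)$. By comparison, $\omega_{A,\xi}$ increases with $\xi$ and with $A$. As in Lemma~\ref{bounded}, $\omega_{A,\xi}\le1$ for large $s$, uniformly in $\xi$. So as $\xi\to\infty$ these functions increase to a positive solution $\omega_A$ on $(\ell_A,\infty)$, where $\ell_A=\inf_\xi\ell_A(\xi)$ is nonincreasing in $A$. Define
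\[
A_*=\sup\bigl(\{A_H\}\cup\{A>A_H:\ell_A>-\infty\}\bigr).
\]

\subsection{Existence below the threshold}
Let $A_H<A<A_*$. Every orbit in $\dot s>0$ returns to $\dot s=0$, as in Lemma~\ref{bounded}. Since $\ell_A>-\infty$, the orbits through the points $(\xi,0)$ are bounded. The equilibrium is repelling, so a periodic orbit exists.

\subsection{Nonexistence above the threshold}
Let $A>A'>A_*$. Then $\omega_{A'}$ is positive on $\R$ and $\omega_A\ge\omega_{A'}$. These functions solve different equations, so the inequality is strict at some point. For large $\xi$, $\omega_{A,\xi}$ exceeds $\omega_{A'}$ at that point, and hence everywhere to its left. So $\ell_A(\xi)=-\infty$ for large $\xi$.

Suppose there is a periodic orbit, through $(\xi_0,0)$. The return map $\Pi$ is then defined on an interval $[\xi_0,\xi_1)$ with $\xi_1<\infty$ and $\ell_A(\xi)\to-\infty$ as $\xi\uparrow\xi_1$. In $\dot s>0$ we have $d\dot s/ds\ge2b$ for $s\le\min(-1,-A)$. So the backward orbit of each point $(\xi,0)$, $\xi>\xi_0$, meets $\dot s=0$ at a finite value of $s$. It follows that $\Pi(\xi)\to\infty$ as $\xi\uparrow\xi_1$. But $\Pi(\xi)<\xi$ just to the right of $\xi_0$. This gives a second periodic orbit, a contradiction. So there is none for $A>A_*$, and by openness none for $A=A_*$.

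\subsection{Bounds on the threshold}
For $A=A_H$ the origin is an attracting weak focus, so the return map moves some point inwards. This persists for $A$ slightly larger than $A_H$, where the origin is repelling, and gives a periodic orbit. Hence $A_*>A_H$.

If $A\ge1$, then $f_0<-2$ for $s<-A$. On the ray $\omega=-(s+A)>0$, equation \eqref{lower} gives $d\omega/ds=f_0+1<-1$. So $\omega_{A,\xi}$ stays above this ray and $\ell_A=-\infty$. Hence $A_*\le1$. \qed

\section{The Li\'enard equation: Proof of Theorem~\ref{thmL}}\label{secL}

\subsection{Arcs and the matching function}
We follow \cite[Section 2]{OAI}. With $u=z^2/2$, the orbits of \eqref{lienard} in $\pm z>0$ solve
\begin{equation}\label{arc}
\frac{du}{dv}=\phi(u)-v
\end{equation}
with $\phi(u)=\phi_\pm(u)=F(\pm\sqrt{2u})$. We consider \eqref{arc} for any smooth \emph{profile} $\phi$ on $(0,\infty)$ or $\R$.

At a critical point of a solution, $u_{vv}=-1$. So the solution with $u(\phi(T))=T$ has a single maximum. It meets each level $h<T$ of the domain at two points $v=\phi(h)-q$ and $v=\phi(h)+p$, with $p,q>0$. The piece between them is the \emph{arc} with base $h$ and peak $T$. Put
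\[
r=\frac{p+q}2,\qquad M=\frac{p-q}2,\qquad V=\frac r{pq}.
\]
At fixed $T$,
\begin{equation}\label{pq}
\frac{dp}{dh}=-\frac1p-\phi'(h),\qquad \frac{dq}{dh}=-\frac1q+\phi'(h).
\end{equation}
Hence $dr/dh=-V\le-1/r$, and $T\le h+r^2/2$. The variation $\partial u/\partial T$ equals $1$ at the peak and solves a homogeneous linear equation, so it is positive. Thus $p_T,q_T>0$, the map $T\mapsto r$ is a diffeomorphism onto $(0,\infty)$, and $M=M(h,r)$ is smooth with $|M|<r$ and $|M_r|<1$.

We call the curves of constant $T$ \emph{characteristics}. The derivative along them is $D=\partial_h-V\partial_r$, and
\begin{equation}\label{comm}
D(g_r)=(Dg)_r+V_rg_r
\end{equation}
for any function $g$. By \eqref{pq}, $DM=M/(pq)-\phi'$, that is,
\begin{equation}\label{pde}
M_h+\phi'(h)=\Lambda(r,M,M_r),\qquad
\Lambda(r,M,\tau)=\frac12\Bigl(\frac{1+\tau}{r-M}-\frac{1-\tau}{r+M}\Bigr).
\end{equation}
Note that $\Lambda$ is affine in $\tau$ with slope $V$.

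For small $r$, the solution with $u(v_0)=u_0$ and $v_0=\phi(h)+M$ is determined by
\[
\tfrac12\bigl(u(v_0+r)+u(v_0-r)\bigr)=h,\qquad \tfrac1{2r}\bigl(u(v_0+r)-u(v_0-r)\bigr)=0.
\]
These equations are smooth and even in $r$. At $r=0$ they reduce to $u_0=h$ and $v_0=\phi(u_0)$. By the implicit function theorem $M$ is smooth and even in $r$, and hence a smooth function of $(h,r^2)$ and of any parameters in $\phi$. Comparing coefficients in \eqref{pde} gives
\begin{equation}\label{taylor}
M=\frac{\phi'}3r^2+\Bigl(\frac{\phi''}{15}-\frac{\phi'^3}{45}\Bigr)r^4+\Bigl(\frac{\phi'''}{105}+\pi(\phi',\phi'')\Bigr)r^6+O(r^8),
\end{equation}
where $\pi$ is a fixed polynomial and the derivatives of $\phi$ are evaluated at $h$.

For $\phi=\phi_\pm$ we also need the base $h=0$. The peaks for which $p$ and $q$ have positive limits as $h\to0$ form an open half-line, possibly empty. They correspond to the orbits that cross the $v$-axis at both ends. Near the crossings the equation $dv/dz=z/(F-v)$ is regular. So $p$ and $q$ are smooth in $(\sqrt h,T)$ up to $h=0$, and $p_T,q_T$ remain positive. The resulting values of $r$ form an open interval $I_\pm$, and $M_\pm$ is smooth in $(\sqrt h,r)$ near $\{0\}\times I_\pm$. Statements about $h=0$ always refer to $r\in I_\pm$. Since $\phi_\pm'=O(h^{-1/2})$, the coefficient $C$ is integrable at $h=0$ whenever we apply Lemma~\ref{sign} below.

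Periodic orbits of \eqref{lienard} correspond, in order of size, to the zeros of
\[
\Delta(r)=M_+(0,r)-M_-(0,r),\qquad r\in I=I_+\cap I_-.
\]
An orbit that starts at $v=r+M_+(0,r)$ returns with displacement $2(\tilde r-r)$, where $\tilde r-M_-(0,\tilde r)=r-M_+(0,r)$. As $|\partial_rM_-|<1$, the displacement is $-\Delta(r)$ times a positive smooth function. So multiplicities agree, and a zero with $\Delta'>0$ (respectively $\Delta'<0$) is a hyperbolic attracting (respectively repelling) cycle.

\begin{lemma}\label{sign}
Along a characteristic, let $g$ be continuous on $[h_0,h_1)$ and satisfy $Dg=Cg-\sigma$ on $(h_0,h_1)$, with $\sigma>0$ and $C$ locally integrable on $[h_0,h_1)$. Suppose that $g>0$ near $h_1$, or that $C\ge0$ and $g\to0$ as $h\to h_1$. Then $g>0$ on $[h_0,h_1)$.
\end{lemma}

\begin{proof}
The function $g\exp(-\int_{h_0}^hC)$ is strictly decreasing.
\end{proof}

\begin{lemma}\label{compare}
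If $\phi_1'>\phi_2'$ on $(h,h+r^2/2)$, then $M_1(h,r)>M_2(h,r)$.
\end{lemma}

\begin{proof}
Along the characteristic of $\phi_1$, \eqref{pde} gives $Dg=Cg-(\phi_1'-\phi_2')$ for $g=M_1-M_2$, where
\[
C=\frac{1+\partial_rM_2}{2q_1q_2}+\frac{1-\partial_rM_2}{2p_1p_2}>0.
\]
Since $g\to0$ at the peak, Lemma~\ref{sign} applies.
\end{proof}

\subsection{Fitting by quadratic profiles}
Let $m(\lambda,k,r)$ be the value of $M(0,r)$ for the profile $\lambda u+ku^2/2$ on $\R$. At base $h$ this profile has $M=m(\lambda+kh,k,r)$. Put
\[
P=m_\lambda,\qquad Q=m_k,\qquad R=P_r,\qquad S=Q_r.
\]
Then \eqref{pde} becomes
\begin{equation}\label{modelpde}
kP+\lambda=\Lambda(r,m,m_r).
\end{equation}

\begin{proposition}\label{model}
For $k\ge0$ and $r>0$ we have $P,Q,R>0$, and $\lambda\mapsto m$ maps $\R$ onto $(-r,r)$. For $k>0$ the functions $\rho=S/R$ and $G=\rho P-Q$ satisfy $\rho_r>0$ and $G>0$.
\end{proposition}

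Given a profile $\phi$ and $k\ge0$, define the \emph{fitted slope} $\lambda^k(h,r)$ by $m(\lambda^k,k,r)=M(h,r)$, and put
\[
\Theta(k)=M_r(h,r)-m_r(\lambda^k,k,r)=P\,\partial_r\lambda^k .
\]
Since $\partial_k\lambda^k=-Q/P$, we have $\Theta'(k)=-RG/P<0$ for $k>0$. Define the \emph{fitted curvature}
\[
K(h,r)=\sup\bigl(\{0\}\cup\{k\ge0:\Theta(k)>0\}\bigr)\in[0,\infty].
\]
It is continuous. Where $0<K<\infty$ it is smooth, and with $L=\lambda^K$ we have
\begin{equation}\label{fit}
M=m(L,K,r),\qquad M_r=m_r(L,K,r).
\end{equation}
Differentiating in $r$ gives
\begin{equation}\label{fit2}
L_r=-\frac QPK_r,\qquad M_{rr}=m_{rr}+\frac{RG}PK_r.
\end{equation}

In the next two lemmas $\phi$ is $\phi_+$ or $\phi_-$, and $h=0$ is allowed.

\begin{lemma}\label{slope}
Let $k\ge0$ and $s(u)=\phi'(u)-ku$. Consider an arc with data $(h,r)$ and peak $T$. Then $\Theta(k)>0$ in each of the following cases.
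\begin{enumerate}
\item[(a)] $s'>0$ on $(h,T]$.
\item[(b)] $h=0$, $s<\lambda^k(0,r)$ near $u=0$, and $s$ has no critical point in $(0,T]$ at which $s\ge\lambda^k(0,r)$.
\end{enumerate}
If the inequalities on $s'$ or $s$ are reversed, then $\Theta(k)<0$.
\end{lemma}

\begin{lemma}\label{curv}
{\rm(a)} If $\phi'''>0$ wherever $\phi''>0$, then $K<\infty$, and $K_r>0$ wherever $K>0$.

{\rm(b)} If $\phi''>0>\phi'''$, then $K>0$, and $K_r<0$ wherever $K<\infty$.
\end{lemma}

At a zero of $\Delta$ the two sides have the same fitted slope $\lambda(k)$ for every $k\ge0$, and
\begin{equation}\label{deltaprime}
\Delta'(r)=\Theta_+(k)-\Theta_-(k).
\end{equation}

We record what (H) gives. The function $f''$ is concave near $-\infty$ and tends to zero there, so $f'''\to0$ as well. Hence there are $z_4<z_3\le z_2\le\infty$ such that $f'''$ is negative before $z_3$ and positive after it, and $f''$ is negative before $z_2$ and positive after it. If $z_2$ is finite, then $z_3<z_2$. Put
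\[
N=zf'-f,\qquad \mathcal N=z^2f''-3N.
\]
At $z=\pm\sqrt{2u}$ we have
\begin{equation}\label{derivs}
\phi_\pm'=\frac fz,\qquad \phi_\pm''=\frac N{z^3},\qquad \phi_\pm'''=\frac{\mathcal N}{z^5}.
\end{equation}

\subsection{The case $f(0)<0$}\label{secneg}
It suffices to show that $\Delta'>0$ at every zero of $\Delta$. Fix a zero, and let $[z_-,z_+]$ be the range of $z$ on the periodic orbit. For $k\ge0$ put
\[
\psi(z)=f(z)-kz^3/2,\qquad s_k(z)=\psi(z)/z.
\]
At $z=\pm\sqrt{2u}$, $s_k$ is the function $s$ of Lemma~\ref{slope} for $\phi_\pm$. We have $s_k\to\mp\infty$ as $z\to0^\pm$, and $s_k'=(N-kz^3)/z^2$ with $N(0)>0$. At a critical point $z_c$ of $s_k$,
\begin{equation}\label{crit}
s_k(z_c)=\psi'(z_c),\qquad \int_0^{z_c}z\psi''(z)\,dz=f(0)<0.
\end{equation}

\emph{Step 1: if $z_L<0<z_R$ are critical points, then $s_k(z_R)<s_k(z_L)$.}
The function $\psi'''=f'''-3k$ changes sign at most once, from negative to positive. So $\{\psi''<0\}$ is an interval. By \eqref{crit} it meets both half-lines, and hence it contains $0$. There is thus $\zeta\in(0,z_R]$ with $\zeta\psi''\le z\psi''$ on $[0,z_R]$, and \eqref{crit} gives $\int_0^{z_R}\psi''<0$. In the same way $\int_{z_L}^0\psi''<0$. Therefore $\psi'(z_R)<\psi'(z_L)$, as claimed.

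\emph{Step 2: if $z_R>0$ is a critical point of $s_0$, then $s_0(z_R)<\lambda(0)$.}
By \eqref{crit}, $z_2>0$. As in Step 1, $f'(0)>f'(z_R)=s_0(z_R)$. Since $f$ is concave on $z\le0$ and $f(0)<0$, it follows that $f(z)<s_0(z_R)z$ for $z<0$. That is, $\phi_-'>s_0(z_R)$. Lemma~\ref{compare} and $P>0$ give $\lambda(0)>s_0(z_R)$.

\emph{Step 3: choice of $k$.}
Let $\mathcal K_+$ be the set of $k\ge0$ for which $s_k$ has a critical point in $(0,z_+]$ with value at least $\lambda(k)$. Let $\mathcal K_-$ be the set of $k\ge0$ for which $s_k$ has a critical point in $[z_-,0)$ with value at most $\lambda(k)$. Both sets are closed, because $N(0)>0$ keeps the critical points away from $0$, locally uniformly in $k$. They are disjoint by Step 1. By Step 2, $0\notin\mathcal K_+$. For large $k$ we have $N-kz^3>0$ on $[z_-,0)$, so $k\notin\mathcal K_-$.

Since $[0,\infty)$ is connected, some $k$ belongs to neither set. For this $k$, Lemma~\ref{slope}(b) gives $\Theta_+(k)>0>\Theta_-(k)$. By \eqref{deltaprime}, $\Delta'>0$.

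\subsection{The case $f(0)\ge0$}
Suppose first that $f''(0)\ge0$, so that $z_4<z_3<z_2\le0$. The tangent to $f''$ at $0$ has positive slope. It lies below $f''$ on $[z_4,\infty)$ by convexity, and on $(-\infty,z_4]$ because $f''$ decreases there. Hence $f''(z)+f''(-z)>0$ for $z\neq0$, and so $f(z)+f(-z)>0$ for $z\ne0$. This says that $\phi_+'>\phi_-'$. By Lemma~\ref{compare}, $\Delta>0$, which proves (ii).

Now let $f''(0)<0$, so that $z_2>0$. We check the hypotheses of Lemma~\ref{curv}, using
\[
N'=zf'',\qquad \mathcal N'=z\varrho,\qquad \varrho=zf'''-f'',\qquad \varrho'=zf^{(4)}.
\]

For $z<0$ we have $N<N(0)\le0$. Also $\varrho(z)>0$. This is clear if $f'''(z)\le0$. Otherwise $z>z_4$, and $\varrho(z)>\varrho(0)>0$. Hence $\mathcal N(z)>\mathcal N(0)=3f(0)\ge0$. By \eqref{derivs}, $\phi_-''>0>\phi_-'''$.

Suppose that $z>0$ and $N(z)>0$. As $N<0$ on $(0,z_2]$, there is a zero $z_1\in(z_2,z)$ of $N$, and $\mathcal N(z_1)=z_1^2f''(z_1)>0$. Moreover $\varrho(z_2)>0$ and $\varrho$ increases beyond $z_2$. So $\mathcal N(z)>0$. Thus $\phi_+'''>0$ wherever $\phi_+''>0$.

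Write $K_\pm(r)=K_\pm(0,r)$. By Lemma~\ref{curv}, $K_+<\infty$ and $K_->0$. By \eqref{deltaprime}, at a zero of $\Delta$ the derivative $\Delta'$ has the sign of $K_+-K_-$.

Let $r_1$ be a zero with $\Delta'(r_1)\ge0$. Then $0<K_-(r_1)\le K_+(r_1)<\infty$. By Lemma~\ref{curv}, $K_+$ increases and $K_-$ decreases strictly for $r\ge r_1$. So $\Delta'>0$ at every later zero. If $\Delta'(r_1)=0$, then \eqref{fit2} gives
\[
\Delta''(r_1)=\frac{RG}P\,(K_+'-K_-')>0.
\]
In either case $\Delta>0$ just after $r_1$, and the next zero would have $\Delta'\le0$. Hence \emph{a zero with $\Delta'\ge0$ is the largest zero, and it is simple or a nondegenerate minimum.}

Between two zeros with $\Delta'<0$ there would be a zero with $\Delta'\ge0$. The same is true between a zero with $\Delta'<0$ and a later nondegenerate minimum. Both are impossible. So $\Delta$ has at most two zeros, counted with multiplicity. If there are two distinct zeros, then $\Delta'<0$ at the first and $\Delta'>0$ at the second. This proves (iii).

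Finally, let $f(0)=0$ and $f''(0)<0$. Then $I$ contains all small $r>0$, and $\phi_+'<\phi_-'$ near $u=0$. By Lemma~\ref{compare}, $\Delta<0$ for small $r$, so the origin is repelling. The first zero of $\Delta$, if there is one, has $\Delta'\ge0$ and is not a minimum. It is therefore simple and the only zero. This completes (i). \qed

\begin{remark}\label{remCCT}
For \eqref{fC} with $A>9+6e^3$, which includes the regime of \cite{JKSW}, none of the three criteria quoted in the introduction holds on the whole line. The first two require $N-2cz^3\ge0$ and $zf'-3f+2cz\ge0$, respectively. Letting $z\to-\infty$ forces $c\ge0$ in the first and $c\le0$ in the second, and then both fail at $z=A-3$. The third fails because $\mathcal N(0)<0$ and $\mathcal N>0$ for large $z$. For \eqref{fH} with $\kappa$ small and $\gamma$ slightly above $\gamma_H$, where there are two cycles, it fails because $\mathcal N(0)>0>\mathcal N(3)$.
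\end{remark}

\section{The fitted parameters: Proofs of Lemmas~\ref{slope} and \ref{curv}}\label{secfit}

In this section $C$ denotes a coefficient that is continuous for $h>0$ and integrable at $h=0$.

\subsection{Proof of Lemma~\ref{slope}}
Write $\lambda=\lambda^k$ and $g=\lambda-\phi'$. Inserting $M=m(\lambda,k,r)$ into \eqref{pde} and using \eqref{modelpde} gives $D\lambda=k+g/P$. With \eqref{comm} we obtain
\begin{equation}\label{slopetr}
Dg=\frac gP-s',\qquad D\lambda_r=C\lambda_r-\frac R{P^2}\,g.
\end{equation}
By \eqref{taylor} and the implicit function theorem, $\lambda$ is smooth in $(h,r^2)$ near $r=0$, with
\begin{equation}\label{slopeexp}
\lambda=\phi'(h)+\tfrac15s'(h)r^2+O(r^4).
\end{equation}

In case (a), Lemma~\ref{sign} and the first equation in \eqref{slopetr} give $g>0$ along the characteristic, between its base and its peak. By \eqref{slopeexp}, $\lambda_r>0$ near the peak. The second equation and Lemma~\ref{sign} then give $\lambda_r>0$ at the base.

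In case (b), put $\lambda_*=\lambda(0,r)$. Let $u_1\le T$ be maximal with $s<\lambda_*$ on $(0,u_1)$. Along the characteristic, the function $e=\lambda-kh-\lambda_*=g+s-\lambda_*$ satisfies
\[
De=\frac{e+\lambda_*-s}P,\qquad e(0)=0.
\]
So $e$ is positive and increasing on $(0,u_1)$, and $g>0$ there. At the peak $e$ tends to $s(T)-\lambda_*$, and hence $u_1<T$. The hypothesis now gives $s'>0$ on $[u_1,T]$, so $g>0$ on $[u_1,T)$ as in (a). Thus $g>0$ along the whole characteristic, and we conclude as before.

The same argument with all signs changed gives the reversed statements. \qed

\subsection{Proof of Lemma~\ref{curv}}
Where $0<K<\infty$, put $g=L-\phi'$. Apply $D$ to the two equations \eqref{fit}. We have $DM=M/(pq)-\phi'$. By \eqref{comm}, $D(M_r)$ is a function of $(r,M,M_r)$ alone, the same for every profile. Subtracting the corresponding identities for the quadratic profile gives
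\[
P(DL-K)+Q\,DK=g,\qquad R(DL-K)+S\,DK=0.
\]
We solve for $DK$ and differentiate in $r$, using \eqref{comm}, \eqref{fit2} and $G_r=P\rho_r$. The result is
\begin{equation}\label{curvtr}
DK=-\frac gG,\qquad DK_r=CK_r+\frac{P\rho_r}{G^2}\,g.
\end{equation}

Near $r=0$, \eqref{fit} says that $M/r^2$ and $m/r^2$ agree together with their first derivatives in $r^2$. By \eqref{taylor}, the Jacobian of these equations in $(L,K)$ is $1/45$ at $r=0$. So near a point $(h,0)$ with $h>0$ and $\phi''(h)>0$, the fit is smooth in $(h,r^2)$, with
\begin{equation}\label{curvexp}
L=\phi'(h)+O(r^4),\qquad K=\phi''(h)+\tfrac27\phi'''(h)r^2+O(r^4).
\end{equation}

(a) The hypothesis implies that $\phi''$ is bounded above on each interval $(0,T]$. So $K<\infty$ by Lemma~\ref{slope}(a). Fix $k_0>0$ and $0<h_0<T_0$. Using $(h,T)$ as coordinates, let
\[
\mathcal B=\{h_0\le h<T\le T_0:\ K\ge k_0,\ K_r\le0\}.
\]
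This set stays away from the diagonal $h=T$. Indeed, near a diagonal point with $\phi''<k_0$ we have $K<k_0$ by \eqref{slopeexp}. Near one with $\phi''\ge k_0$ we have $K_r>0$ by \eqref{curvexp}. Hence $\mathcal B$ is compact.

We claim that $g<0$ at any point $(h,r)$ of the triangle such that $K\ge k_0$ and no point $(h,r')$ with $r'<r$ lies in $\mathcal B$. For such a point, $K(h,\cdot)$ can cross $k_0$ only upwards on $(0,r)$. So there is $r_1\in[0,r]$ with $K<k_0$ on $(0,r_1)$ and $K\ge k_0$ on $(r_1,r]$. On the first interval $\Theta(k_0)<0$, so $\lambda^{k_0}$ decreases strictly from its initial value $\phi'(h)$. It equals $L$ at $r_1$. On the second interval $L$ decreases strictly, by \eqref{fit2}. This proves the claim.

Suppose that $\mathcal B$ is not empty. Choose a point of it with $h$ maximal, and then with $T$ minimal. There $g<0$, so $DK>0$ by \eqref{curvtr}. Slightly higher on the characteristic we thus have $K>k_0$, and therefore $K_r>0$. So $K_r=0$ and $DK_r\ge0$ at the chosen point. But \eqref{curvtr} gives $DK_r<0$.

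Hence $\mathcal B$ is empty. It follows that $K_r>0$ and $g<0$ wherever $h>0$ and $K>0$. If $K(0,r)>0$, then $K>0$ on a short piece of the characteristic. Lemma~\ref{sign} applied to \eqref{curvtr} on that piece gives $K_r(0,r)>0$.

(b) Lemma~\ref{slope}(a) gives $K>0$, and also $K<\infty$ for $h>0$. Now let $\mathcal B$ be the subset of the triangle on which $K_r\ge0$. It is compact by \eqref{curvexp}. At a point of $\mathcal B$ chosen as before, $K_r=0$ and $DK_r\le0$. For smaller $r$ we have $L_r>0$, so $g>0$, and this contradicts \eqref{curvtr}. Thus $K_r<0<g$ for $h>0$. Lemma~\ref{sign}, applied to $-K_r$, extends $K_r<0$ to the points with $h=0$ and $K<\infty$. \qed

\section{Quadratic profiles: Proof of Proposition~\ref{model}}\label{secmodel}

In this section a prime denotes $\partial_r$ at fixed $(\lambda,k)$. We have $p=r+m$, $q=r-m$ and $D=k\partial_\lambda-V\partial_r$. Note that $p',q'>0$ and $p'+q'=2$. Put
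\[
w=\frac{m''}{p'q'},\qquad d=\frac1q-\frac1p,\qquad n=w-d,\qquad \eta=\frac1{p^2}+\frac1{q^2},\qquad B=\frac{p'}{2q^2}+\frac{q'}{2p^2}.
\]
By \eqref{taylor}, as $r\to0$, locally uniformly in $(\lambda,k)$,
\begin{equation}\label{small}
P\sim\tfrac13r^2,\qquad Q\sim\tfrac1{15}r^4,\qquad R\sim\tfrac23r,\qquad \rho'\sim\tfrac45r,\qquad w\to\tfrac23\lambda .
\end{equation}

\subsection{First inequalities}
Differentiating \eqref{modelpde} in $\lambda$, $k$ and $r$ gives
\begin{equation}\label{PQ}
DP=BP-1,\qquad DQ=BQ-P,\qquad kR=Vp'q'n .
\end{equation}
Lemma~\ref{sign} gives $P>0$ and then $Q>0$. Direct differentiation gives
\begin{equation}\label{Bprime}
B'=Vp'q'(nd-\eta)=kdR-Vp'q'\eta .
\end{equation}
By \eqref{comm},
\begin{equation}\label{RS}
DR=(B+V')R+B'P,\qquad DS=(B+V')S+B'Q-R.
\end{equation}
The first equation reads $DR=(B+V'+kdP)R-Vp'q'\eta P$. So $R>0$ by \eqref{small} and Lemma~\ref{sign}.

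On an arc of half-width $r$, the slope of the profile lies in $[\lambda,\lambda+kr^2/2]$. By \eqref{pq}, $q\le1/\lambda$ if $\lambda>0$, and $p\le1/|\lambda+kr^2/2|$ if $\lambda+kr^2/2<0$. So $m\to\pm r$ as $\lambda\to\pm\infty$. This proves the first part of the proposition.

From now on $k>0$, so that $n>0$ by \eqref{PQ}. Since $G'=P\rho'$ and $G\to0$ as $r\to0$, it remains to prove that $\rho'>0$.

Rescaling \eqref{arc} gives $m(\lambda/c,k/c^3,cr)=c\,m(\lambda,k,r)$ for $c>0$. Hence $rm'-m=\lambda P+3kQ$. Differentiating in $r$ and using \eqref{PQ}, we find
\begin{equation}\label{rho}
3\rho+\frac\lambda k=\frac{pq\,w}n=pq+\frac{p-q}n.
\end{equation}
Put $W=2w'+2m'w^2$. Differentiate the middle expression in \eqref{rho}, using $pq\,d=2m$ and $(pq)'=2r-2mm'$. This gives
\begin{equation}\label{rhoprime}
3n^2\rho'=2rw^2+2w\bigl(m'-d\,(pq)'\bigr)-mW.
\end{equation}

\subsection{Negative initial slope}
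We write $\mathsf a=p'/p$ and $\mathsf b=q'/q$. Then $\mathsf a-\mathsf b=2(rm'-m)/(pq)$.

\begin{lemma}\label{qbound}
If $\lambda<0$ and $w\ge0$, then $\lambda^2q^2-2kq^3<1$.
\end{lemma}

\begin{proof}
Suppose instead that $\nu=\sqrt{\lambda^2-2kq}\ge1/q$. Let $\chi(u)=\lambda u+ku^2/2$ and $U=(|\lambda|+\nu)/k$. Then $\chi(U)=-q$. On the rising part of the arc $\chi(u)\ge v\ge-q$, with at least one strict inequality. So $u<U$ on the whole arc.

The variation $\xi=\partial u/\partial r>0$ satisfies $\xi_v=(\lambda+ku)\xi$, $\xi(-q)=qq'$ and $\xi(p)=pp'$. Hence
\[
\log\frac{pp'}{qq'}=2\lambda r+k\int_{-q}^pu\,dv,\qquad\text{and so}\qquad
2w=\mathsf b-\mathsf a+2\lambda+k\int_{-q}^p\xi\,dv .
\]
On the other hand,
\[
\frac{\partial}{\partial v}\frac{\xi}{U-u}=\frac{(\chi(U)-v)\,\xi}{(U-u)^2}-\frac k2\xi\le-\frac k2\xi .
\]
Therefore $k\int\xi\,dv<2qq'/U=q'(|\lambda|-\nu)$. It follows that $2w<q'(1/q-\nu)-|\lambda|p'<0$, a contradiction.
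\end{proof}

The use of a Riccati linearization and the Schwarzian derivative in the next proof follows \cite{OAI}.

\begin{lemma}\label{convex}
Let $\lambda<0$. There is $r_0\in(0,\infty]$ such that $w<0$ on $(0,r_0)$, while $w>0$ and $W>0$ on $(r_0,\infty)$.
\end{lemma}

\begin{proof}
The substitution $u=-2\zeta_v/(k\zeta)$ turns \eqref{arc} into $\zeta_{vv}-\lambda\zeta_v=kv\zeta/2$. Let $\zeta_1,\zeta_2$ be a basis of solutions, and let $\theta(v)=\partial_v\zeta_1/\partial_v\zeta_2$, with values in the projective line. An arc gives a solution with $\zeta_v=0$ at both endpoints, so $\theta(p)=\theta(-q)$.

For $v\ne0$ the functions $\partial_v\zeta_i$ are independent solutions of
\[
\omega_{vv}-(\lambda+1/v)\,\omega_v+(\lambda/v-kv/2)\,\omega=0.
\]
A ratio of independent solutions of $\omega_{vv}+c_1\omega_v+c_0\omega=0$ has Schwarzian derivative $2c_0-\partial_vc_1-c_1^2/2$. So the Schwarzian derivative of $\theta$ is $-X(v)/(2v^2)$, where
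\[
X(v)=3-2\lambda v+\lambda^2v^2+2kv^3 .
\]
The Schwarzian derivatives of $p$ and $q$ with respect to $r$ differ by $2m'''/(p'q')+6m'w^2=W$. The chain rule applied to $\theta(p)=\theta(-q)$ therefore gives
\[
2W=X(p)\,\mathsf a^2-X(-q)\,\mathsf b^2 .
\]
Put $Y(v)=3-\lambda v-kv^3$. Differentiating once more,
\begin{equation}\label{Wprime}
W'=w\bigl(q'X(p)\,\mathsf a^2+p'X(-q)\,\mathsf b^2\bigr)+Y(-q)\,\mathsf b^3-Y(p)\,\mathsf a^3 .
\end{equation}

We claim that $W'>0$ wherever $W=0$ and $w\ge0$. Since $\lambda<0$, we have $X(p)>\max(3,Y(p))$. Lemma~\ref{qbound} gives
\[
\lambda^2q^2-2kq^3<\min(1,\lambda^2q^2)\le|\lambda|q,
\]
and hence $X(-q)<3-|\lambda|q<\min(3,Y(-q))$. As $X(p)\mathsf a^2=X(-q)\mathsf b^2>0$, we get $\mathsf a<\mathsf b$ and
\[
Y(-q)\,\mathsf b^3>X(-q)\,\mathsf b^3>X(p)\,\mathsf a^3>Y(p)\,\mathsf a^3.
\]
The claim follows from \eqref{Wprime}.

By \eqref{small}, $w<0$ for small $r$. If $w$ has a first zero $r_0$, then $W(r_0)=2w'(r_0)\ge0$. By the claim, $W>0$ just after $r_0$. As long as $W>0$, the equation $w'=-m'w^2+W/2$ keeps $w$ positive. By the claim again, $W$ cannot return to zero.
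\end{proof}

\begin{lemma}\label{direct}
If $m\le0$ and $w>0$, then $\rho'>0$.
\end{lemma}

\begin{proof}
Lemma~\ref{compare}, with the zero profile, shows that $m>0$ when $\lambda\ge0$. So $\lambda<0$. By Lemma~\ref{convex}, $W>0$ at the given $r$. The same lemma shows that $m$ is strictly concave and then strictly convex, so $m<0$ on $(0,r)$.

Put $Z=qm'-4m$. For small widths $Z\sim-\frac23\lambda r^2>0$. At a zero of $Z$ with $m<0$ we have $m'=4m/q<0$ and $p/q=1+m'/2>1/2$. Since $w>d=2m/(pq)$, at such a zero
\[
Z'=qp'q'w+m'(q'-4)>m'\Bigl(\frac{q\,p'q'}{2p}+q'-4\Bigr)>0.
\]
So $Z$ has no first zero in $(0,r)$, and $Z\ge0$ at $r$. Finally $(pq)'=p'q+pq'\ge2p$, so $m'-d\,(pq)'\ge Z/q\ge0$. The lemma follows from \eqref{rhoprime}.
\end{proof}

\subsection{Conclusion}
By \eqref{RS}, $D\rho=-1-GB'/R$. By \eqref{PQ} and \eqref{Bprime}, $B'/R=k(d-\eta/n)$. So at a zero of $\rho'$, \eqref{comm} gives
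\begin{equation}\label{Drho}
D\rho'=-kG\,(d-\eta/n)'.
\end{equation}
At such a zero, \eqref{rho} gives $(p-q)(1/n)'=-(pq)'-(p'-q')/n$. Eliminating $(1/n)'$, and using $p'+q'=2$, we find
\begin{equation}\label{E}
m\,n\,(d-\eta/n)'=2Vw+\mathsf a\,\frac{2p-q}{p^2}-\mathsf b\,\frac{2q-p}{q^2}.
\end{equation}
We claim that the right side has the sign of $m$. Note that
\[
\frac{2p-q}{p^2}-\frac{2q-p}{q^2}=\frac{2m\,(p^2-pq+q^2)}{p^2q^2},\qquad (rm'-m)'=rm''.
\]
Since $m=0$ implies $w=n>0$, Lemma~\ref{direct} leaves two cases.
\begin{itemize}
\item Let $m>0$. On the component of $\{m>0\}$ that contains $r$ we have $w=n+d>0$, and $rm'-m\ge0$ at its left end. So $\mathsf a\ge\mathsf b$. As $2p-q>0$, the right side of \eqref{E} is positive.
\item Let $m<0$ and $w\le0$. Then $\lambda<0$, and $w\le0$ on $(0,r]$ by Lemma~\ref{convex}. So $\mathsf a\le\mathsf b$. As $2q-p>0$, the right side of \eqref{E} is negative.
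\end{itemize}
By \eqref{Drho}, we conclude that $D\rho'<0$ at every zero of $\rho'$ at which $G>0$.

Suppose now that $\rho'\le0$ for the arc with base $0$ and peak $T_0$ of some profile $\lambda u+ku^2/2$. By \eqref{small}, the subset of $\{0\le h<T\le T_0\}$ on which $\rho'\le0$ is compact. Choose a point of it with $h$ maximal, and then with $T$ minimal. At this base $\rho'>0$ for all smaller $r$, so $\rho'=0$ and $G>0$ at the chosen point. Higher on the characteristic $\rho'>0$, so $D\rho'\ge0$. This contradiction proves the proposition. \qed

\section{Summary and outlook}\label{secout}

We have determined the number and stability of the periodic orbits of the Hester and Le Corbeiller systems for every $\epsilon>0$. The relaxation oscillations constructed in \cite{JKSW} are the only periodic orbits in the plane, and they attract every orbit other than the equilibrium. A second cycle occurs only in the Hester system, between a subcritical Hopf bifurcation and a single fold of cycles. The upper bounds use the exponentials only through (H). They therefore also hold for any damping $c_0+\sum_ic_ie^{\sigma_iz}$ with $0<\sigma_1<\dots<\sigma_l$ whose coefficients $c_1,\dots,c_l$ change sign exactly once, from negative to positive.

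Two quantitative questions remain. The thresholds $\gamma_*$ and, for $b\ge1$, $A_*(b)$ are characterized above but not computed. Also, our results show that only one cycle is present during the canard explosions mentioned in \cite{JKSW}, but they do not estimate the width of the explosion.

\begin{thebibliography}{99}

\bibitem{CCT} C. Cao, H. Chen and Y. Tang, New criteria for upper bounds on the number of limit cycles in Li\'enard systems, preprint, arXiv:2610.30417 (2026).

\bibitem{DMD} P. De Maesschalck and F. Dumortier, Classical Li\'enard equations of degree $n\ge6$ can have $[(n-1)/2]+2$ limit cycles, J. Differential Equations 250 (2011), 2162--2176.

\bibitem{HM} S. P. Hastings and J. B. McLeod, Uniqueness of relaxation oscillations: a classical approach, Quart. Appl. Math. 73 (2015), 201--217.

\bibitem{Hester} D. Hester, The nonlinear theory of a class of transistor oscillators, IEEE Trans. Circuit Theory 15 (1968).

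\bibitem{JKSW} S. Jelbart, K. U. Kristiansen, P. Szmolyan and M. Wechselberger, Singularly perturbed oscillators with exponential nonlinearities, arXiv:1912.11769 (2019).

\bibitem{JKW1} S. Jelbart, K. U. Kristiansen and M. Wechselberger, Singularly perturbed boundary-focus bifurcations, arXiv:2006.06087 (2020).

\bibitem{JKW2} S. Jelbart, K. U. Kristiansen and M. Wechselberger, Singularly perturbed boundary-equilibrium bifurcations, arXiv:2103.09613 (2021).

\bibitem{JW} S. Jelbart and M. Wechselberger, Two-stroke relaxation oscillators, arXiv:1905.06539 (2019).

\bibitem{KS} K. U. Kristiansen and P. Szmolyan, Relaxation oscillations in substrate-depletion oscillators close to the nonsmooth limit, arXiv:1909.11746 (2019).

\bibitem{LeC} P. Le Corbeiller, Two-stroke oscillators, IRE Trans. Circuit Theory 7 (1960), 387--398.

\bibitem{OAI} OpenAI, Two limit cycles for quintic Li\'enard systems, preprint, 24 September 2026, \texttt{github.com/openai/math}.

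\bibitem{Zhang} Z. Zhang, Proof of the uniqueness theorem of limit cycles of generalized Li\'enard equations, Appl. Anal. 23 (1986), 63--76.

\end{thebibliography}

\end{document}
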